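# The Variational Approach to Random Directed Polymers: an Exact Maximum Principle and its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-replica variational problem of Mézard and Parisi for the one-dimensional directed polymer is studied analytically. For the delta-correlated potential we prove that the Brownian state is the unique global maximum among all stationary Gaussian trial states, at every coupling and every size. Replica symmetry breaking does not raise the maximum. Among general trial states the Brownian state is a saddle on large rings, and the functional is unbounded in the thermodynamic limit. For power-law correlations $g(1+|x|)^{-\nu}$ the Gaussian maximum exists and is within a factor 6 of the true free energy. For $\nu\ge1$ the two have the same weak-coupling asymptotics, which we compute.

## 1 Introduction

In the replica treatment of a directed polymer in a random medium, the free energy is the ground state energy of $n$ bosons in the limit $n\to0$. Mézard and Parisi [1] turned the Rayleigh–Ritz quotient of this problem into a functional of the law of a random field. For $n<1$ the Rayleigh–Ritz theorem no longer applies. The customary rule is to maximize, and to read the result as a lower bound (see for instance [2]).

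Pagnani [3] tested this rule by simulation on a two-parameter family of Gaussian states. For the delta-correlated potential he found a maximum compatible with Kardar's solution [4]. For power-law correlations he found the two scaling regimes predicted in [5]. A related Gaussian ansatz has recently been analyzed rigorously in the limit of infinite dimension [6]. I know of no proof of the maximum property in finite dimension.

Here the functional is written as a sum of squares over three replicas. For the delta-correlated potential this solves the variational problem over all Gaussian states (Theorem 1), and in the thermodynamic limit for every real $n\in[0,1)$ (Theorem 2). The rule fails for general states (Theorem 3). For correlated potentials we obtain explicit bounds that hold both for the variational value and for the true free energy (Theorem 4 and its corollary). The wandering exponent for power-law correlations is not determined here.

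The ingredients have several precedents. The cancellation of three-body terms for product wave functions is classical [7], and so are eigenvalue bounds by a local energy [8]. Gaussian integration by parts with respect to an auxiliary Brownian motion was used in [9, 10] to study invariant measures of the KPZ equation.

Section 2 defines the model and Section 3 derives the basic identities. Section 4 treats first the delta-correlated and then the power-law correlated potential. Section 5 contains comments and open questions.

## 2 The Model

The polymer lives on the ring $\mathbb T=\mathbb R/L\mathbb Z$, and $|x|$ is the distance from $0$. Its partition function solves the Itô equation
$$
\partial_tZ=\tfrac12Z''+\eta Z,\qquad Z(0,\cdot)=\delta_0,
$$
where $\eta$ is centered Gaussian with covariance $\delta(t-t')V(x-y)$. With $W_t=\int Z(t,x)\,dx$, the free energy measured from its annealed value is
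$$
\mathcal E_L=-\lim_{t\to\infty}\frac1t\,\mathbb E\log W_t .
$$
The limit exists by superadditivity [11]. We write $\mathcal E_\infty$ for the same quantity on the line.

The replicated Hamiltonian is
$$
H=-\tfrac12\sum_{a=1}^n\partial_a^2-\sum_{a<b}V(x_a-x_b).
$$
For $V=g\delta$ its ground state energy on the line is $n(1-n^2)g^2/24$ [4]. On the ring it is known [12, 13] that $\mathcal E_L$ equals
$$
\mathcal E^{\delta}:=\frac g{2L}+\frac{g^2}{24}.
$$
These values serve only for comparison and are not used in the proofs.

Given a probability density $\rho$ on $\mathbb T$, brackets $\langle\cdot\rangle$ denote the average over independent points $x_1,x_2,\dots$ drawn from $\rho$. We write $f_{ab}=f(x_a-x_b)$. For odd functions $f,h$ put $f^\circ=f_{12}+f_{23}+f_{31}$ and
$$
Q_\rho(f,h)=\langle f_{12}h_{12}-2f_{12}h_{13}\rangle=\tfrac13\langle f^\circ h^\circ\rangle . \tag{1}
$$
The second equality follows by expanding and relabeling the points. In particular $Q_\rho$ is positive semidefinite.

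The sawtooth $s(x)=\frac12-\frac xL$, $0<x<L$, is odd on $\mathbb T$. For three distinct points, the representatives of $x_1-x_2$, $x_2-x_3$, $x_3-x_1$ in $(0,L)$ add up to $L$ or $2L$. Hence $s^\circ=\pm\frac12$, and
$$
s'=\delta-\frac1L,\qquad Q_\rho(s,s)=\frac1{12}\quad\text{for every }\rho. \tag{2}
$$

## 3 The Variational Principle

A trial state is the law $R$ of a random positive function $\mu$. It represents the wave function $\Psi=\mathbb E\prod_a\mu(x_a)$. Let $\sigma$ be an independent copy of $\mu$, and put $I=\int\mu\sigma$ and $\rho=\mu\sigma/I$. The Rayleigh quotient divided by $n$ is
$$
F_n[R]=\frac1{\mathbb EI^n}\,\mathbb E\left[I^n\left(\frac1{2I}\int\mu'\sigma'+\frac{1-n}2\langle V_{12}\rangle\right)\right]. \tag{3}
$$
We take (3) as the definition for real $n\ge0$, so no analytic continuation is involved. Up to units, $F=F_0$ is the functional of [1, 3]. It is the diagonal of a symmetric bilinear form $F(R,R')$, obtained by giving $\mu$ and $\sigma$ different laws.

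A *Gaussian state* is $\mu=e^\phi$, with $\phi$ a centered stationary Gaussian field of covariance
$$
C(x)=\sum_{k\ne0}c_ke^{ikx},\qquad c_k=c_{-k}\ge0,\qquad k\in\tfrac{2\pi}L\mathbb Z .
$$
It represents the product wave function $\prod_{a<b}e^{C(x_a-x_b)}$. The family of [3] has $c_k\propto|k|^{-2\alpha}$. Throughout, $w=-C'$, which is an odd function. For a Gaussian state we set
$$
m(f)=\mathbb E\langle f_{12}\rangle,\qquad m_k=m(\cos kx),\qquad Q=\mathbb EQ_\rho .
$$
For an odd function $v$ we define the *local energy*
$$
e_v(\rho)=\tfrac12\langle V_{12}-v'_{12}\rangle+\tfrac12Q_\rho(v,v). \tag{4}
$$

**Lemma 1.** *Suppose that only finitely many $c_k$ are nonzero.*

*(a) Let $\sigma$ be a finite positive measure independent of $\phi$, and let $\rho\propto\sigma e^\phi$. Then*
$$
\tfrac12\,\mathbb E\big[\langle V_{12}\rangle-\langle\phi''+\phi'^2\rangle\big]=\mathbb E\,e_w(\rho). \tag{5}
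$$

*(b) In the Gaussian state, for every smooth odd $f$,*
$$
m(f')=2Q(f,w), \tag{6}
$$
$$
F(C)=\tfrac12m(V)-\tfrac12Q(w,w),\qquad Q(w,w)=\tfrac12\sum_kk^2c_km_k. \tag{7}
$$

*Proof.* If $a$ is a function of $x_1,\dots,x_l$, Gaussian integration by parts gives
$$
\mathbb E\langle a\,\phi^{(j)}(x_1)\rangle=\mathbb E\Big\langle a\Big[\sum_{b=1}^lC^{(j)}_{1b}-l\,C^{(j)}_{1,l+1}\Big]\Big\rangle . \tag{8}
$$
Thus $\mathbb E\langle\phi''\rangle=C''(0)+\mathbb E\langle w'_{12}\rangle$. For $\phi'^2$ we integrate by parts twice and use $C'(0)=0$:
$$
\mathbb E\langle\phi'^2\rangle=-C''(0)+\mathbb E\langle\phi'(x_1)w_{12}\rangle=-C''(0)-\mathbb EQ_\rho(w,w).
$$
Adding the two formulas proves (5).

In the Gaussian state $\rho\propto e^\psi$, where $\psi=\log\mu+\log\sigma$ has covariance $2C$. Integration by parts in $x_1$ gives $\langle f'_{12}\rangle=-\langle f_{12}\psi'(x_1)\rangle$. Applying (8) to $\psi$ yields (6).

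Finally,
$$
I^{-1}\int\mu'\sigma'=-I^{-1}\int\mu''\sigma=-\langle\phi''+\phi'^2\rangle,
$$
so $F(C)=\mathbb Ee_w(\rho)$ by (5). Taking $f=w$ in (6) gives both formulas in (7). ∎

For rough fields such as Brownian motion we define $F(C)=\lim_NF(C_N)$, where $C_N$ keeps the modes $|k|\le N$. Let $\mathcal G$ be the class of covariances with $\sum k^2c_k^2<\infty$, that is, with $w\in L^2$.

**Lemma 2.** *Let $V$ be a finite measure. For $C\in\mathcal G$ the limit exists, (7) holds, and (6) holds whenever $f'$ is a finite measure. For every odd $v$ such that $v'$ is a finite measure,*
$$
F(C)=\mathbb E\,e_v(\rho)-\tfrac12Q(w-v,w-v). \tag{9}
$$
*For $C\notin\mathcal G$ we have $F(C)=-\infty$. The supremum $F_*=\sup_CF(C)$ is finite and is attained.*

*Proof.* Suppose that $c^{(j)}_k\to c_k$ for each $k$, with $\sum k^2(c_k^{(j)})^2$ bounded. By Cauchy–Schwarz on the tail, $\sum|k|^{1/4}|c^{(j)}_k-c_k|\to0$. Build all the fields from the same Gaussian Fourier variables. By Kolmogorov's criterion they converge uniformly, in every $L^p$ of the probability space. By Gaussian concentration their sup norms have uniformly bounded exponential moments.

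Therefore the functions
$$
\mathbb E\,\rho(x_1)\rho(x_2)\rho(x_3)\qquad\text{and}\qquad p(x)=\mathbb E\int\rho(y)\rho(y+x)\,dy
$$
converge uniformly. Their limits are continuous and strictly positive.

Apply this to $C_N$. Since $w_N\to w$ in $L^2$, we obtain the first formula in (7), and (6) for trigonometric polynomials $f$. Fejér approximation extends (6) to all $f$ with $f'$ a finite measure, because $m(f')=\int p\,df$ with $p$ continuous. Taking $f=w_N$ and letting $N\to\infty$ gives the second formula in (7). Expanding the square and using (6) with $f=v$ gives (9).

We next prove coercivity. Since $p\le p(0)$, formulas (2), (6) and Cauchy–Schwarz give
$$
m(V)\le\|V\|\,p(0),\qquad p(0)=\frac1L+2Q(s,w)\le\frac1L+\sqrt{Q(w,w)/3},
$$
where $\|V\|$ is the total variation. Thus $F\to-\infty$ when $Q(w,w)\to\infty$.

For $k>0$ the field $\psi$ contains the term $2\sqrt{c_k}(\xi\cos kx+\xi'\sin kx)$, with $\xi,\xi'$ standard Gaussians. Integration by parts and Cauchy–Schwarz give
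$$
2\sqrt{c_k}\,(1-m_k)=\mathbb E\big[\xi\langle\cos kx\rangle+\xi'\langle\sin kx\rangle\big]\le\sqrt{2m_k}.
$$
So $m_k\ge\frac12\min(1,c_k)$, and
$$
Q(w,w)\ge\tfrac14\sum_kk^2c_k\min(1,c_k).
$$
This shows that $F(C_N)\to-\infty$ if $C\notin\mathcal G$. It also bounds $\sum k^2c_k^2$ along a maximizing sequence. Pass to a subsequence on which every $c_k$ converges. Then $m(V)$ converges, and $Q(w,w)$ is lower semicontinuous by (7) and Fatou's lemma. The limit is therefore a maximizer. ∎

The local energy also controls the polymer itself.

**Lemma 3.** *Let $V$ be continuous, and let $w=-C'$ for a covariance $C$ of class $C^2$. Then both $F_*$ and $\mathcal E_L$ lie between $\inf_\rho e_w(\rho)$ and $\sup_\rho e_w(\rho)$. Moreover $-t^{-1}\mathbb E\log W_t\ge\inf_\rho e_w(\rho)$ for every $t>0$.*

*Proof.* For $F_*$, apply (9) with $v$ equal to the given $w$. At the given covariance it yields the lower bound, and at an arbitrary covariance the upper bound.

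For the polymer we may assume that $C$ has finitely many modes. Indeed, Fejér means preserve $c_k\ge0$ and approximate $e_w$ uniformly in $\rho$. Take $\phi$ independent of $\eta$, and put $Y_t=\int Z(t,x)e^{\phi(x)}dx$ and $\rho_t=Ze^\phi/Y_t$. Itô's formula gives
$$
d\log Y_t=\tfrac12\big[\langle\phi''+\phi'^2\rangle-\langle V_{12}\rangle\big]dt+dM_t ,
$$
where $M$ is a martingale with bracket at most $V(0)t$. By (5), and since $\mathbb E\log Y_0=0$,
$$
\mathbb E\log Y_t=-\int_0^t\mathbb E\,e_w(\rho_\tau)\,d\tau .
$$
Jensen's inequality gives $\mathbb E\log W_t\le\mathbb E\log Y_t$. In the other direction, $\mathbb E\log Y_t\le\mathbb E\log W_t+\mathbb E\|\phi\|_\infty$. The claims follow. ∎

## 4 Exact Analysis

### 4.1 The delta-correlated potential

Let $V=g\delta$ with $g>0$. The *Brownian state* has $w=gs$, that is, $c_k=g/(Lk^2)$. Its field satisfies $\mathbb E(\phi(x)-\phi(0))^2=gx(1-x/L)$ for $0\le x\le L$. It is the point $\alpha=1$ of the family used in [3].

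**Theorem 1.** *For all $g$, $L$ and $C\in\mathcal G$,*
$$
F(C)=\frac g{2L}+\frac{g^2}{24}-\frac16\,\mathbb E\Big\langle\big[(w-gs)^\circ\big]^2\Big\rangle . \tag{10}
$$
*The Brownian state is the unique maximizer among all Gaussian states, and $F_*=\mathcal E^\delta$.*

*Proof.* By (2), $e_{gs}(\rho)=\mathcal E^\delta$ for every $\rho$. So (10) is (9) with $v=gs$, combined with (1).

Suppose that the last term vanishes, and put $v=w-gs$. The averaged three-point density is strictly positive, so $v(x)+v(y)=v(x+y)$ for almost all $x,y$. Integrating over $y$ gives $v=0$. ∎

**Replica symmetry breaking.** It was suggested in [3] that the trial states be enriched by breaking replica symmetry. Such states are described by attaching a label $\lambda$ to each point. The labels range over a finite set with arbitrary positive weights, which may be random but are independent of the fields. The field $\phi(x,\lambda)$ is smooth and Gaussian, with covariance $C_{\lambda\lambda'}(x-y)$ even in $x-y$. Integrals in (3) now include the weighted sum over labels. Hierarchical product states arise as limits in which the labels are the leaves of a tree with Ruelle weights.

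Put $w_{12}=-C'_{\lambda_1\lambda_2}(x_1-x_2)$. This is still antisymmetric under exchange of the two replicas, so (1) holds. In the proof of (5), $C''(0)$ becomes $\mathbb E\langle C''_{\lambda_1\lambda_1}(0)\rangle$ and still cancels. The proof of (6) is unchanged.

Hence (10) holds for these states too. All of them satisfy $F\le\mathcal E^\delta$, whatever the number of labels.

**Positive $n$.** The exchange of minimum and maximum at $n=1$ was explained heuristically in [3] by counting degrees of freedom. It can be read from an identity.

Let $\mathbb E_n=\mathbb E[I^n\,\cdot\,]/\mathbb EI^n$. Put $\Delta=\frac14-s^2\ge0$ and
$$
Q_n(f,h)=\mathbb E_n\big[Q_\rho(f,h)+n\langle f_{12}h_{13}\rangle\big].
$$
For $n\ge0$ this form is positive semidefinite, because $\langle f_{12}f_{13}\rangle=\int\rho\,(f*\rho)^2$.

**Theorem 2.** *For $n\ge0$ and $C\in\mathcal G$,*
$$
F_n(C)=(1-n)\left[\frac g{2L}+\frac{(1+n)g^2}{24}-\frac{ng^2}4\,\mathbb E_n\langle\Delta_{12}\rangle-\frac12Q_n(w-gs,w-gs)\right]. \tag{11}
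$$
*For every $n\in[0,1)$,*
$$
\lim_{L\to\infty}\ \sup_{C\in\mathcal G}F_n(C)=\frac{(1-n^2)g^2}{24},
$$
*and the Brownian state reaches this value in the limit.*

*Proof.* Under $\mathbb E_n$, the coefficient $l$ of the last term in (8) becomes $l-n$. Repeating the proof of Lemma 1 gives
$$
\mathbb E_n\langle f'_{12}\rangle=2Q_n(f,w),\qquad F_n=\tfrac12(1-n)\big[\mathbb E_n\langle V_{12}\rangle-Q_n(w,w)\big].
$$
These formulas extend to $\mathcal G$ as in Lemma 2, since $I^n$ has all moments. From (1) and (2) we get $\langle s_{12}s_{13}\rangle=\frac1{12}-\frac12\langle\Delta_{12}\rangle$. Therefore
$$
Q_n(s,s)=\frac{1+n}{12}-\frac n2\,\mathbb E_n\langle\Delta_{12}\rangle ,
$$
and completing the square gives (11).

It remains to show that $\mathbb E_n\langle\Delta_{12}\rangle\to0$ in the Brownian state, for $0<n<1$. The covariance $K=2C$ of $\psi$ satisfies $K(0)=gL/6$ and $K(0)-K=gL\Delta$. Integration by parts gives
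$$
\mathbb E_n\langle\psi\rangle=nK(0)+(1-n)gL\,\mathbb E_n\langle\Delta_{12}\rangle . \tag{12}
$$
The function $\Lambda(t)=\log\mathbb E(\int e^{t\psi})^n$ is convex, and $\Lambda'(1)=n\mathbb E_n\langle\psi\rangle$. By scaling, $\mathbb E\max\psi=O(\sqrt L)$. Gaussian concentration of the maximum then gives
$$
\Lambda(t)\le\tfrac12n^2t^2K(0)+O(\sqrt L),\qquad 1\le t\le2 .
$$
The inequality $\int e^\psi\ge\exp\int_0^1\psi$ gives $\Lambda(1)\ge\frac12n^2(K(0)-g)$. With $\varepsilon=L^{-1/4}$ we obtain
$$
\Lambda'(1)\le\frac{\Lambda(1+\varepsilon)-\Lambda(1)}\varepsilon\le n^2K(0)+O(L^{3/4}).
$$
By (12), $\mathbb E_n\langle\Delta_{12}\rangle=O(L^{-1/4})$. ∎

Kardar's energy is thus an exact variational maximum on the whole interval $0\le n<1$. For $n>1$ the prefactor in (11) changes sign, and the upper bound becomes a lower bound.

**General trial states.** The restriction to Gaussian states cannot be removed.

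**Theorem 3.** *There are absolute constants $c,c'>0$ such that, for $gL\ge c'$, some translation-invariant trial state has*
$$
F\ge c\,g^3L>\mathcal E^\delta .
$$
*For these $g,L$ the Brownian state is a saddle point of $F$.*

*Proof.* Let $q$ be a prime and $M=q^2+q+1$. By Singer's theorem [14] there is a set $D\subset\mathbb Z/M\mathbb Z$ of $q+1$ elements such that every nonzero residue is a difference of two elements of $D$ in exactly one way. Let $a=L/M$ and $b(y)=(1-|y|)_+$ on $\mathbb R/M\mathbb Z$. With $U$ uniform on $\mathbb T$, put
$$
\mu(x)=\sum_{d\in D}b\Big(\frac{x-U}a-d\Big).
$$
The cubic spline $B=b*b$ is supported in $[-2,2]$ and satisfies $\sum_jB(y+j)=1$. It vanishes to third order at $\pm2$, so $J=\int B'^2/B$ is finite.

Let $y$ be the relative shift of $\mu$ and $\sigma$ in units of $a$. It is uniform on $\mathbb R/M\mathbb Z$. The difference property gives
$$
I=a\,(1+qB(y)),\qquad\int\mu'\sigma'=-\frac qa\,B''(y).
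$$
Integrating by parts in $y$ and using $(1+qB)^2\ge4qB$, we find
$$
\mathbb E\,\frac1{2I}\int\mu'\sigma'=-\frac1{2a^2M}\int\frac{(qB')^2}{(1+qB)^2}\,dy\ \ge\ -\frac{JqM}{8L^2}.
$$

With probability $1-4/M\ge3/7$ we have $|y|\ge2$. On this event at most four pairs of bumps overlap, one for each of at most four nonzero residues. So $\rho$ is supported on a set of length at most $8a$, and $\int\rho^2\ge M/(8L)$. Altogether,
$$
F\ge\frac ML\Big(\frac g{40}-\frac{Jq}{8L}\Big).
$$
By Bertrand's postulate we can choose $q$ between $gL/(20J)$ and $gL/(10J)$. Then $F\ge gq^2/(80L)\ge c\,g^3L$, which exceeds $\mathcal E^\delta$ when $gL$ is large. Since $I\ge a$, adding a small constant to $\mu$ makes it strictly positive and changes $F$ arbitrarily little.

Let $R_B$ be the Brownian state, and let $R$ be either the state just constructed or a Gaussian state in $\mathcal G$. By (5), and the passage to the limit used in Lemma 2,
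$$
F(R_B,R)=\mathbb Ee_{gs}(\rho)=\mathcal E^\delta .
$$
Bilinearity gives
$$
F[(1-\varepsilon)R_B+\varepsilon R]=\mathcal E^\delta+\varepsilon^2\big(F[R]-\mathcal E^\delta\big).
$$
The coefficient of $\varepsilon^2$ is positive for the constructed state. By Theorem 1 it is negative for every Gaussian state other than $R_B$. ∎

### 4.2 The power-law correlated potential

We first treat any continuous covariance $V\ge0$ that is nonincreasing in $|x|$. For $u\ge0$ let $A(u)=\int(V-u)_+\,dx$. For $0<\theta<1$ define
$$
\Phi=\inf_{u\ge0}\Big[\frac u2+\frac{A(u)}{2L}+\frac{A(u)^2}{24}\Big],\qquad
\Phi_\theta=\inf_{u\ge0}\Big[\frac{(1-\theta)u}6+\frac{\theta A(u)}{2L}+\frac{\theta^2A(u)^2}{24}\Big].
$$
On the line the terms in $1/L$ are omitted.

**Theorem 4.** *For every $L$ and $\theta$, both $F_*$ and $\mathcal E_L$ lie in $[\Phi_\theta,\Phi]$. In particular*
$$
\tfrac16\,\mathcal E_L\le F_*\le6\,\mathcal E_L .
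$$
*On the line, $\Phi_\theta\le\mathcal E_\infty\le\Phi$ holds if $V$ is convex on $[0,\infty)$ and tends to $0$.*

*Proof.* Let $\kappa\ge0$ be continuous and nonincreasing in $|x|$, with mean $\bar\kappa$ over the ring. Let $v$ be the odd function with $v'=\kappa-\bar\kappa$. Three points cut the ring into arcs of lengths $a\le b\le c$, and
$$
\pm v^\circ=v(a)+v(b)-v(a+b)=\int_0^a\kappa-\int_b^{a+b}\kappa .
$$
Every point of $[b,a+b]$ is at distance at least $a$ from $0$. Hence
$$
\tfrac12\int_{\mathbb T}(\kappa-\kappa(a))_+\ \le\ |v^\circ|\ \le\ \tfrac12\int_{\mathbb T}\kappa . \tag{13}
$$

*Lower bound.* Take $\kappa=\theta V$. It is positive definite, so $v$ is admissible in Lemma 3. By (1),
$$
e_v(\rho)=\frac16\Big\langle\sum_{1\le i<j\le3}\big[(1-\theta)V_{ij}+\theta\bar V\big]+(v^\circ)^2\Big\rangle .
$$
For given positions put $u=V(a)$, which is the value of $V_{ij}$ for the closest pair. We have $\bar V\ge A(u)/L$, and $|v^\circ|\ge\theta A(u)/2$ by (13). So $e_v\ge\Phi_\theta$ for every $\rho$.

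*Upper bound.* Fix $u$ and write $A=A(u)$. Let $j$ be the uniform density on $[-\varepsilon,\varepsilon]$, and take $\kappa=A\,j*j$. Then $V*j*j\to V$ uniformly as $\varepsilon\to0$, and $V\le u+(V-u)_+$. The autocorrelation of $\rho*j$ is largest at $0$. Hence, uniformly in $\rho$,
$$
\langle V_{12}\rangle\le u+A\int(\rho*j)^2+o(1)=u+\langle\kappa_{12}\rangle+o(1).
$$
By (13), $|v^\circ|\le A/2$. Therefore
$$
e_v\le\frac u2+\frac A{2L}+\frac{A^2}{24}+o(1).
$$
Lemma 3 now gives both bounds on the ring. The factor 6 follows from $\Phi_{1/2}\ge\Phi/6$.

*The line.* We use Kahane's inequality [15]: a pointwise increase of the covariance does not increase $\mathbb E\log W_t$. Let $V^\ell=(V-V(\ell))_+$. By convexity it is a nonnegative mixture of tent functions. It is thus a covariance on the line and on every ring with $L>2\ell$.

Adding a constant to the covariance adds half that constant to $\mathcal E_\infty$. Since $V^\ell\le V\le V^\ell+V(\ell)$, we have
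$$
\mathcal E_\infty(V^\ell)\le\mathcal E_\infty(V)\le\mathcal E_\infty(V^\ell)+\tfrac12V(\ell).
$$
The polymer on the ring is a polymer on the line with the periodized covariance, which is larger. So $\mathcal E_\infty(V^\ell)\le\mathcal E_L(V^\ell)$. Letting $L\to\infty$ and then $\ell\to\infty$ proves the upper bound.

For the lower bound fix $t$. The noises with covariance $V^\ell$ on the ring and on the line have the same law on $[-L/4,L/4]$. Paths leaving this interval contribute $o(1)$ to $\mathbb EW_t$ as $L\to\infty$. The variables $\log W_t$ are uniformly integrable, because $\mathbb EW_t=1$ and $\mathbb EW_t^{-1}\le e^{V(0)t}$ by Jensen's inequality. So $\mathbb E\log W_t$ on the ring converges to its value on the line.

The finite-time bound of Lemma 3 then gives
$$
\mathcal E_\infty(V^\ell)\ge\Phi_\theta(V^\ell)\ge\Phi_\theta(V)-\tfrac16V(\ell).
$$
Let $\ell\to\infty$. ∎

Now take
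$$
V(x)=g\,(1+|x|)^{-\nu},\qquad\nu>0 .
$$
By convexity this is a covariance on the line and on every ring. Let $X(g)$ denote either $\mathcal E_\infty$ or any limit point of $F_*$ as $L\to\infty$.

**Corollary.** *As $g\to0$,*
$$
X(g)\sim\frac{g^2}{6(\nu-1)^2}\quad(\nu>1),\qquad\qquad X(g)\sim\frac16\,g^2\log^2\frac1g\quad(\nu=1).
$$
*For $0<\nu<1$, every limit point of $g^{-2/(2-\nu)}X(g)$ lies in $[r_\nu c_\nu,\,c_\nu]$, where*
$$
c_\nu=\frac{2-\nu}{2-2\nu}\left[4^{\nu-1}\Big(\frac\nu{3(1-\nu)}\Big)^{\nu}\right]^{\frac1{2-\nu}},\qquad
r_\nu=\left[\nu^\nu\Big(\frac{1-\nu}3\Big)^{1-\nu}\right]^{\frac2{2-\nu}}.
$$
*The ratio $r_\nu$ tends to $1$ as $\nu\to1$.*

*Proof.* The functions $A$ of the ring and of the line agree for $u\ge V(L/2)$, and both are nonincreasing. Since $V(L/2)\to0$, Theorem 4 gives $\Phi_\theta\le X\le\Phi$ with the constants of the line. For $z=u/g<1$,
$$
A(u)=2g\Big[\frac{\nu z^{1-1/\nu}-1}{1-\nu}+z\Big]\quad(\nu\ne1),\qquad A(u)=2g\Big[\log\frac1z-1+z\Big]\quad(\nu=1).
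$$

Put $a=2g/(\nu-1)$ for $\nu>1$, and $a=2g\log(1/g)$ for $\nu=1$. In both cases $A(\tau a^2)\sim a$ for every fixed $\tau>0$. Taking $\tau$ small gives $\Phi\le(1+o(1))a^2/24$.

For the lower bound take $\tau=1/(4(1-\theta))$. If $u\ge\tau a^2$, the first term in $\Phi_\theta$ is at least $a^2/24$. If $u\le\tau a^2$, the last term is at least $(1-o(1))\theta^2a^2/24$. Letting $\theta\to1$ gives $X\sim a^2/24$.

For $\nu<1$ put $u=\tau g^{2/(2-\nu)}$. Then
$$
g^{-1/(2-\nu)}A(u)\to\frac{2\nu}{1-\nu}\,\tau^{1-1/\nu},
$$
and the left side is monotone in $\tau$. So the rescaled infima converge to those of the limiting expressions. Minimizing over $\tau$ gives $c_\nu$ for $\Phi$, and $r_\nu c_\nu$ for $\Phi_\theta$ with $\theta=\nu$. ∎

For the true free energy, Lacoin [16] obtained the orders $g^2$ for $\nu>1$ and $g^{2/(2-\nu)}$ for $\nu<1$, with unspecified constants. Further order-of-magnitude results are in [17], and the sharp constant for independent lattice disorder is in [18]. The corollary supplies the constant for $\nu>1$ and the marginal case $\nu=1$. It also shows that the variational method reproduces both.

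## 5 Conclusions

For the delta-correlated potential, the maximum observed numerically in [3] is exact, unique and global among all Gaussian states. The deficit of any other Gaussian state is the mean square in (10), and the same formula rules out a gain from replica symmetry breaking. The property depends on the Gaussian form of the states. Without it, maximizing the functional gives no bound on the free energy.

For power-law correlations the Gaussian maximum has the right order of magnitude at every coupling and size. For $\nu\ge1$ it is asymptotically exact at weak coupling in the thermodynamic limit.

These results concern the value of the functional and, in the delta-correlated case, its maximizer. They do not prove that the maximizer for a power-law potential changes its large-distance roughness at $\nu=1/2$, as the simulations of [3] suggest. That question, and the sign of $F_*-\mathcal E_L$ for a general potential, are left open.
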